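\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Conformal Invariance in Four Dimensions]{Voronoi Percolation: Conformal Invariance in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

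\begin{abstract}
We study how Voronoi percolation on a Riemannian manifold responds to a conformal change of the metric. In every dimension $d$, we show that the effect on crossings at intensity $\lambda$ is offset by raising $p$ by $\lambda^{-2/d+o(1)}$. In dimension four we prove that no increase is needed: the crossing events for the two metrics agree with high probability, uniformly through the critical window. This extends a 1998 theorem of Benjamini and Schramm, which covers dimensions two and three, to the borderline dimension for their method.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Voronoi percolation on a manifold is built from two separate pieces of data. A measure is used to scatter a Poisson process, and a Riemannian metric is used to divide the manifold into the cells of the resulting points. Each cell is then colored red with probability $p$. Benjamini and Schramm~\cite{BS} proved that in dimensions two and three, a conformal change of the metric has an asymptotically negligible effect on the existence of a red crossing. Their result is uniform in $p$, so it applies at criticality. As far as we know, the question has since remained open in every dimension $d\ge4$. We answer it for $d=4$.

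A rough count explains why this dimension is special. At intensity $\lambda$ a cell has diameter about $\eps=\lambda^{-1/d}$. A ball of radius $\eps$ for one metric is within distance $O(\eps^3)$ of a ball for the other. The two tessellations therefore disagree at a proportion of about $\eps^2$ of the cells, and these places are called defects. The expected number of pivotal cells is $O(\sqrt\lambda)$, as it is for any increasing event. So the expected number of pivotal defects should be
\[
O\big(\eps^2\sqrt{\lambda}\big)=O\big(\lambda^{1/2-2/d}\big).
\]
This tends to zero for $d\le3$, with a power of $\lambda$ to spare. For $d=4$ it is of constant order. We must both improve the bound on pivotal cells and compare defects with pivotal cells almost without loss.

The comparison uses the bubble wrap idea of Schweinhart and Shuman~\cite{SS}, which builds on a coupling of Bollob\'as and Riordan~\cite{BR}. They make the surroundings of an unstable cluster of points monochromatic, so that the geometry inside no longer matters. The recoloring is more likely than the instability, and a small increase of $p$ pays for it. We wrap each defect in a ball only a bounded number of cells wide, which lets us keep the exact ratio $\eps^2$ between the two probabilities. The outcome is a differential inequality in the style of Aizenman and Grimmett~\cite{AG}. We combine it with a bound of $o(\sqrt\lambda)$ on the number of pivotal points, which needs no information about the critical point.

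The following notation suffices to state the results. Let $M$ be a closed connected smooth manifold of dimension $d\ge 2$. Let $g$ be a smooth Riemannian metric on $M$ and let $g'=e^{2u}g$, where $u$ is smooth. Let $\mu$ be a Borel measure whose density with respect to the volume of $g$ is bounded above and away from zero. Take a Poisson process $Z$ of intensity $\lambda\mu$, and color its points independently, red with probability $p$ and white otherwise.

Given Borel sets $A,S_1,S_2\subset M$, a \textbf{crossing} is a sequence of red points $x_1,\dots,x_\ell\in A$, with $\ell\geq 1$, $x_1\in S_1$ and $x_\ell\in S_2$, in which consecutive points have intersecting Voronoi cells. We write $\cC$ and $\cC'$ for the events that a crossing exists when the cells are formed with $g$ and with $g'$. Both events use the same points and the same colors. Fix $a\in(0,1)$. Our first theorem is a stability statement of the kind proved in~\cite{BR,SS}, and it holds in all dimensions.

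\begin{theorem}\label{thm:sprinkle}
Let $A=M$, let $\eta>0$, and set $\delta=\lambda^{-2/d+\eta}$. Then
\[
\PP_p(\cC\cup\cC')\le \PP_{p+\delta}(\cC\cap\cC')+O(\lambda^{-1})
\]
as $\lambda\to\infty$, uniformly over all $S_1,S_2$ and all $p\geq0$ with $p+\delta\le 1-a$.
\end{theorem}

Our main result removes the increase of $p$.

\begin{theorem}\label{thm:main}
There is a constant $C=C(M,g,u,\mu,a)$ such that
\[
\PP_p(\cC\,\triangle\,\cC')\le C\,\lambda^{1/2-2/d}\,(\log\lambda)^{-1/3}
\]
for all $\lambda\ge2$, all $p\in[0,1-a]$ and all Borel sets $A,S_1,S_2$. In particular, if $d\le4$ then $\PP_p(\cC\,\triangle\,\cC')\to0$ as $\lambda\to\infty$, uniformly in $p$ and in the three sets.
\end{theorem}

The sets need no regularity and may depend on $\lambda$. The theorem also holds on noncompact manifolds when $A$ stays in a fixed compact set (Corollary~\ref{cor:noncompact}). For $d\ge5$ the bound does not tend to zero, and we do not settle the question there.

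\section{Background}

\subsection{Delaunay and Voronoi on a manifold}
We write $\dist$ and $\dist'$ for the distances of $g$ and $g'$, and $B(c,r)$ for the closed $g$-ball with center $c$ and radius $r$. Throughout, $\eps=\lambda^{-1/d}$ and $p\le1-a$. The constants $C,\gamma>0$, and those implicit in $O(\cdot)$, may change from line to line. They depend only on $M,g,u,\mu,a$ unless we say otherwise. We may and do assume that $\lambda$ is large in terms of these data.

\begin{definition}[Voronoi cell and Delaunay graph]
The \textbf{Voronoi cell} of $z\in Z$ is the set of $w\in M$ with $\dist(w,z)=\dist(w,Z)$. The \textbf{Delaunay graph} has vertex set $Z$, and joins two points when their cells intersect. The same definitions apply to $g'$.
\end{definition}

Two points are adjacent exactly when they lie on the boundary of a ball with no point of $Z$ in its interior. We will not need any general position hypothesis. The following standard fact holds for both metrics.

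\begin{lemma}\label{lem:ball}
If $x,y\in Z$ lie in a closed ball, then they are joined by a path in the Delaunay graph whose vertices all lie in that ball.
\end{lemma}

\begin{proof}
Let $c$ be the center, and let $\Gamma$ be the union of shortest geodesics from $c$ to $x$ and from $c$ to $y$. If $w$ lies on the first geodesic, then the ball about $w$ passing through $x$ is contained in the given ball. The same holds for the second geodesic and $y$. So every cell that meets $\Gamma$ belongs to a point of the given ball. These finitely many closed cells cover the connected set $\Gamma$, and hence span a connected subgraph. It contains $x$ and $y$.
\end{proof}

\subsection{Influences}\label{sec:influences}
Let $V$ be a finite set and let $f:\{0,1\}^V\to\{0,1\}$ be increasing. Write $\omega^{v\to j}$ for the configuration $\omega$ with the bit at $v$ set to $j$.

\begin{definition}[Pivotal bit and influence]
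The bit $v$ is \textbf{pivotal} in $\omega$ if $f(\omega^{v\to1})\ne f(\omega^{v\to0})$. Its \textbf{influence} $\Inf_v$ is the probability that it is pivotal under the uniform measure.
\end{definition}

Let $\EE_t$ denote expectation when the bits are independent and equal to $1$ with probability $t$, and let $I_t$ be the expected number of pivotal bits. Russo's formula states that
\[
\frac{d}{dt}\EE_t F=\sum_{v\in V}\EE_t\big[F(\omega^{v\to1})-F(\omega^{v\to0})\big]
\]
for every function $F$. The probability that $v$ is pivotal equals $\EE_t[f\cdot(\omega_v-t)]/(t(1-t))$. Bessel's inequality and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:bessel}
\sum_{v\in V}\Inf_v^2\le1,\qquad I_t\le\sqrt{\frac{|V|}{t(1-t)}}\,.
\end{equation}
The second bound goes back to Moore and Shannon~\cite{MS}; see also~\cite[Lemma 2.3]{ABS}. For planar crossings it can be improved by a power, using Russo--Seymour--Welsh estimates~\cite{BKS,BN}. We do not have such estimates in four dimensions, nor for general sets $A$.

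\subsection{Voronoi percolation and conformal maps}
The closest earlier result is the following theorem, given here in our notation.

\begin{theorem}[Benjamini and Schramm~\cite{BS}]
Let $d=2$ or $d=3$. Let $A$ be a compact set with smooth boundary in a Riemannian manifold, and let $S_1,S_2$ be disjoint open subsets of $A$. Then $\PP_p(\cC\,\triangle\,\cC')\to0$ as $\lambda\to\infty$, uniformly for $p$ in compact subsets of $(0,1)$.
\end{theorem}

We do not use this theorem. However, the approximation of small balls, the notion of a defect, and the plan of weighing defects against pivotal cells all come from~\cite{BS}.

B\"uhler, Dembin, Radhakrishnan and Severo~\cite{BDRS} compare Voronoi percolation on a manifold with the Euclidean model in every dimension. They prove that the critical probabilities converge as $\lambda\to\infty$. Their method works at a fixed distance from the critical point, so it does not reach the critical window. In the plane, a recent preprint~\cite{OAI} gives a proof of Cardy's formula for Voronoi percolation. Benjamini and Schramm also conjectured that limiting crossing probabilities do not depend on $\mu$. That is a different question, and here $\mu$ is always fixed.

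\subsection{Probabilistic tools}
We use three facts about a Poisson process $\Pi$ with finite intensity measure $\nu$; see~\cite[Chapters 4, 19 and 20]{LP}. The first is the Mecke formula,
\[
\EE\sum_{z\in\Pi}F(z,\Pi\setminus\{z\})=\int\EE F(z,\Pi)\,\nu(dz)\qquad\text{for }F\ge0.
\]
The second is the Harris inequality: increasing events are nonnegatively correlated. The third is the Poisson version of Russo's formula. If $\nu=\nu_t$ has a bounded density with respect to a fixed finite measure, and this density is a polynomial in $t$, then for bounded $F$
\begin{equation}\label{eq:russo}
\frac{d}{dt}\EE F(\Pi)=\int\EE\big[F(\Pi\cup\{z\})-F(\Pi)\big]\,\frac{d\nu_t}{dt}(dz).
\end{equation}
We also use Hoeffding's maximal inequality~\cite{H}. If $H_j$ is the $j$th partial sum of independent centered variables bounded in absolute value by $4$, then
\begin{equation}\label{eq:hoeffding}
\PP\Big(\max_{j\le m}|H_j|\ge x\Big)\le2e^{-x^2/(32m)}.
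\end{equation}

\subsection{Paper outline}
Section~\ref{sec:switches} is combinatorial, and bounds the number of pivotal bits for a connection event. In Section~\ref{sec:geometry} we trap $\cC$ and $\cC'$ between two events that involve only the metric $g$. In Section~\ref{sec:interpolation} we interpolate between these two events, wrap the defects, and prove Theorem~\ref{thm:sprinkle}. Section~\ref{sec:four} combines the three and proves Theorem~\ref{thm:main}.

\section{Asymptotics of pivotal switches}\label{sec:switches}

Adding or deleting one Poisson point changes several connections at once. We therefore allow one bit to control several edges. The constants in this section are absolute.

\begin{definition}[Switching network]
A \textbf{switching network} consists of a finite vertex set with two \textbf{terminals} $o_1,o_2$, a set $F_0$ of permanent edges, and a finite set $V$ of \textbf{switches}. Each switch $v$ controls a set $F_v$ of edges, and these sets may overlap. The network has \textbf{width} at most $\Delta\geq1$ if $|F_v|\le\Delta$ for all $v\in V$. For $\omega\in\{0,1\}^V$, let $G(\omega)$ be the graph with edge set $F_0\cup\bigcup_{\omega_v=1}F_v$. Set $f(\omega)=1$ if the terminals are connected in $G(\omega)$, and $f(\omega)=0$ otherwise.
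\end{definition}

The section is devoted to the following estimate. We have not tried to optimize it, since any gain over~\eqref{eq:bessel} would give the convergence in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:network}
Let $n\ge16$. Every switching network with at most $n$ switches and width at most $\Delta$ satisfies
\[
\sum_{v\in V}\Inf_v\le C\sqrt{\frac{\Delta\, n\log\log n}{\log n}}\,.
\]
\end{proposition}

We add empty switches so that $|V|=n$, and we contract the permanent edges. We may assume that the terminals remain distinct, since otherwise $f$ is constant.

\subsection{The number of components}
Let $k(\omega)$ be the number of components of $G(\omega)$, and set $\kappa(t)=\EE_tk$. Differentiating $\kappa$ by exploring one component at a time is an idea of Aizenman, Kesten and Newman~\cite{AKN}.

\begin{lemma}\label{lem:kappa}
For $t\in[1/4,3/4]$ we have $\kappa''(t)\le C\Delta\, n\log\log n$.
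\end{lemma}

\begin{proof}
Call $(x,v)$ an incidence if the vertex $x$ is an endpoint of an edge of $F_v$. There are at most $2\Delta n$ incidences. Let $\vol(x)$ be the number of incidences whose vertex lies in the component of $x$ in $G(\omega)$. Vertices with no incidence are always isolated, so
\[
k=\text{constant}+\sum_{(x,v)}\frac1{\vol(x)}\,,
\]
where the sum is over incidences.

Fix an incidence $(x,v)$. Reveal switches one at a time by a fixed rule, always choosing one that is incident to a vertex already known to be connected to $x$. Stop when no such switch remains. This determines the component of $x$, and the number $\tau$ of revealed switches satisfies $1\le\tau\le\vol(x)$. An outcome of the exploration with $i$ ones and $j$ zeros has probability $t^i(1-t)^j$, and
\[
\frac{d^2}{dt^2}\,t^i(1-t)^j
=t^i(1-t)^j\left[\Big(\frac it-\frac j{1-t}\Big)^2-\frac i{t^2}-\frac j{(1-t)^2}\right].
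\]
Let $H$ be the walk that steps by $1/t$ for each revealed one and by $-1/(1-t)$ for each revealed zero. Continue it after time $\tau$ with fresh bits. Its steps are independent, centered and bounded by $4$. Summing the last display over outcomes gives
\[
\frac{d^2}{dt^2}\,\EE_t\frac1{\vol(x)}\le\EE_t\frac{H_\tau^2}{\tau}\le\EE_t\max_{1\le j\le n}\frac{H_j^2}j\,.
\]
Apply~\eqref{eq:hoeffding} on each dyadic range of $j$. The maximum exceeds $y$ with probability at most $2(1+\log_2n)e^{-y/64}$, so its mean is at most $C\log\log n$. Now sum over incidences.
\end{proof}

\subsection{Live switches}
Let $k^*(\omega)$ be the number of components after the two terminals are identified, so that $k^*=k-1+f$. Put
\[
m_v(\omega)=k(\omega^{v\to0})-k(\omega^{v\to1}),\qquad
m_v^*(\omega)=k^*(\omega^{v\to0})-k^*(\omega^{v\to1}).
\]
These count the mergers caused by turning on $v$, and they do not depend on $\omega_v$. Both are decreasing in $\omega$, because the rank function of a graph is submodular. Their difference $m_v-m_v^*$ is the indicator that $v$ is pivotal. Hence, if $\omega^-\le\omega\le\omega^+$, then
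\begin{equation}\label{eq:mergers}
m_v(\omega^-)-m_v^*(\omega^+)\ge\one\{v\text{ is pivotal in }\omega\}.
\end{equation}

Give the switches independent uniform labels $U_v\in[0,1]$, and let $\omega_t$ be the configuration in which the switches with $U_v\le t$ are on.

\begin{definition}[Live switch]
For $0<\theta\le1/4$, a switch $v$ is \textbf{$\theta$-live} if
\[
U_v\in(\tfrac12-\theta,\tfrac12+\theta]\quad\text{and}\quad m_v(\omega_{1/2-\theta})>m_v^*(\omega_{1/2+\theta}).
\]
We write $T_\theta$ for the set of $\theta$-live switches.
\end{definition}

The set $T_\theta$ is determined by $\omega_{1/2-\theta}$ and $\omega_{1/2+\theta}$. By~\eqref{eq:mergers}, it contains every switch that is pivotal in $\omega_{1/2}$ and has its label in the window. About $2\theta n$ labels fall in the window, but far fewer switches are live.

\begin{lemma}\label{lem:live}
If $n^{-1/2}/4\le\theta\le1/4$, then $\EE|T_\theta|\le\beta\theta^2$, where $\beta=C\Delta\, n\log\log n$.
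\end{lemma}

\begin{proof}
The difference $m_v(\omega_{1/2-\theta})-m_v^*(\omega_{1/2+\theta})$ is a nonnegative integer that is independent of $U_v$. By Russo's formula,
\[
\sum_v\EE_tm_v=-\kappa'(t),\qquad\sum_v\EE_tm_v^*=-\kappa'(t)-I_t.
\]
Markov's inequality now gives
\[
\EE|T_\theta|\le2\theta\,\big[\kappa'(\tfrac12+\theta)-\kappa'(\tfrac12-\theta)+I_{1/2+\theta}\big].
\]
Lemma~\ref{lem:kappa} bounds the difference of derivatives by $C\theta\Delta n\log\log n$. By~\eqref{eq:bessel}, $I_{1/2+\theta}\le3\sqrt n\le12\theta n$.
\end{proof}

Any single window recovers the square root bound, up to the factor $\sqrt{\Delta\log\log n}$. The gain comes from the near orthogonality of different windows. Contributions from many scales are added in a similar way in the variance bound of Newman and Piza~\cite{NP}.

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Write $I=\sum_v\Inf_v$. Let $\xi_v=1$ if $U_v\le1/2$ and $\xi_v=-1$ otherwise, and set
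\[
X_\theta=\frac1\theta\sum_{v\in T_\theta}\xi_v .
\]
Fix $v$. Condition on all the other labels, and on the event that $U_v$ lies in the window, which has probability $2\theta$. This determines whether $v$ is live and whether it is pivotal in $\omega_{1/2}$, and it leaves $\xi_v$ a fair sign. The conditional mean of $f(\omega_{1/2})\xi_v$ is $1/2$ if $v$ is pivotal and $0$ otherwise. A pivotal $v$ is live. Therefore
\begin{equation}\label{eq:correlation}
\EE\big[f(\omega_{1/2})X_\theta\big]=I.
\end{equation}

Next let $n^{-1/2}/4\le\theta'\le\theta\le1/4$, and condition on the four configurations $\omega_{1/2\pm\theta}$ and $\omega_{1/2\pm\theta'}$. This determines $T_\theta$, $T_{\theta'}$, and every $\xi_v$ whose label is outside the smaller window. The remaining $\xi_v$ are independent fair signs. By Lemma~\ref{lem:live},
\begin{equation}\label{eq:orthogonal}
\EE[X_\theta X_{\theta'}]=\frac{\EE|T_\theta\cap T_{\theta'}|}{\theta\theta'}\le\beta\,\frac{\theta'}\theta\,.
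\end{equation}

Let $J=\lfloor\frac12\log_2n\rfloor$, let $\theta_i=2^{-i}/4$, and put $X=\sum_{i=1}^JX_{\theta_i}$. From~\eqref{eq:correlation}, \eqref{eq:orthogonal} and the Cauchy--Schwarz inequality,
\[
(JI)^2\le\EE X^2\le\beta\sum_{i,j=1}^J2^{-|i-j|}\le3\beta J.
\]
Thus $I\le\sqrt{3\beta/J}$, as required.
\end{proof}

\section{Geometry of conformal tessellations}\label{sec:geometry}

\subsection{Signed configurations}
From now on we recolor the red points outside $A$ white. This changes neither $\cC$ nor $\cC'$. The red and white points then form independent Poisson processes, with intensities
\[
\nu_R=\lambda p\one_A\,\mu\qquad\text{and}\qquad\nu_W=\lambda(1-p\one_A)\,\mu\ge a\lambda\mu .
\]
Let $b$ be the constant from Lemma~\ref{lem:conformal} below. Since $\lambda$ is large,
\begin{equation}\label{eq:margin}
br^3\le\min\{\eps,r/2\}\qquad\text{for }0<r<\sqrt\eps.
\end{equation}

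\begin{definition}[Test ball, blocking and linking]
A \textbf{test ball} is a ball $B(c,r)$, taken with its center and radius, where $0<r<\sqrt\eps$. In a \textbf{signed configuration}, each white point $z$ carries a sign $\sigma\in\{-1,+1\}$. Such a point \textbf{blocks} $B(c,r)$ if
\[
\dist(c,z)\le r+\sigma br^3 .
\]
A test ball is \textbf{free} if no white point blocks it. Two red points are \textbf{linked} if some free test ball contains both.
\end{definition}

Let $\cL$ be the event that there are red points $x_1,\dots,x_\ell$, with $x_1\in S_1$ and $x_\ell\in S_2$, in which consecutive points are linked. It is measurable, since a free ball can be enlarged slightly and so a countable family of test balls suffices. The event $\cL$ is preserved by adding red points, by deleting white points, and by changing signs from $+1$ to $-1$. Write $\cL^+$ and $\cL^-$ for this event when all signs are $+1$ and when all signs are $-1$. We aim to prove the following.

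\begin{proposition}\label{prop:sandwich}
We have $\cL^+\subset\cC\cap\cC'$. Outside an event of probability $O(\lambda^{-1})$, we also have $\cC\cup\cC'\subset\cL^-$.
\end{proposition}

\subsection{Stability of small balls}
The next lemma is the only place where conformality is used. It is a form of the comparison of balls in~\cite{BS}.

\begin{lemma}\label{lem:conformal}
There are constants $b,r_0>0$ with the following properties.
\begin{enumerate}
\item For each $c\in M$ and $0<r<r_0$, there is a closed $g'$-ball $B'$ with $B(c,r)\subset B'\subset B(c,r+br^3)$.
\item For each $c'\in M$ and $0<r'<r_0$, there are $c\in M$ and $0<r\le Cr'$ such that, for all $w\in M$,
\begin{align*}
\dist'(c',w)\le r'&\implies\dist(c,w)\le r,\\
\dist'(c',w)\ge r'&\implies\dist(c,w)>r-br^3.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c$ and a small $\rho>0$. All errors below are uniform in $c$, by compactness. Work in normal coordinates for $g$ at $c$, so that $\dist(c,w)=|w|$, and let $\alpha$ be the gradient of $u$ at $c$. At the point $w$, the metric $e^{-2u(c)}g'$ has matrix $(1+2\ip\alpha w)\,\mathrm{Id}+O(|w|^2)$. Consider the map
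\[
\varphi(w)=w+\ip\alpha w\,w-\tfrac12|w|^2\alpha .
\]
Its differential is $(1+\ip\alpha w)\,\mathrm{Id}$ plus an antisymmetric matrix of norm $O(|w|)$. Hence the pullback of the Euclidean metric by $\varphi$ also has matrix $(1+2\ip\alpha w)\,\mathrm{Id}+O(|w|^2)$.

On $\{|w|\le10\rho\}$ the map $\varphi$ is a diffeomorphism onto its image, and the two metrics agree up to a factor $1+O(\rho^2)$. In either metric, shortest paths between points of $\{|w|\le2\rho\}$ stay in this region. So
\[
e^{-u(c)}\dist'(v,w)=|\varphi(v)-\varphi(w)|\,(1+O(\rho^2))\qquad\text{for }|v|,|w|\le2\rho.
\]
Let $c'=\varphi^{-1}(\rho^2\alpha/2)$, which is within $O(\rho^2)$ of $c$, and put $\Phi(w)=e^{-u(c)}\dist'(c',w)$ for $w\in M$. For $|w|\le2\rho$,
\begin{align*}
\Phi(w)^2&=\big|(1+\ip\alpha w)w-\tfrac12(|w|^2+\rho^2)\alpha\big|^2+O(\rho^4)\\
&=\rho^2+(|w|^2-\rho^2)(1+\ip\alpha w)+O(\rho^4).
\end{align*}
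In particular $\Phi\ge3\rho/2$ on the sphere $|w|=2\rho$. The same bound holds outside that sphere, because any path from $c'$ to an outside point crosses it. We conclude that there are constants $C_0,C_1$ such that, for all $w\in M$,
\begin{align}
\dist(c,w)\le\rho&\implies\Phi(w)\le\rho+C_0\rho^3,\label{eq:in}\\
\dist(c,w)\ge\rho&\implies\Phi(w)\ge\rho-C_0\rho^3,\label{eq:out}\\
\dist(c,w)\ge\rho+C_1\rho^3&\implies\Phi(w)>\rho+C_0\rho^3.\label{eq:far}
\end{align}

For (1), take $\rho=r$ and $B'=\{\Phi\le r+C_0r^3\}$. Then \eqref{eq:in} and~\eqref{eq:far} give the claim for any $b\ge C_1$.

For (2), exchange the roles of $g$ and $g'$, and start from $c'$ and $\rho=r'$. We obtain a point $c$, with $\Phi(w)=e^{u(c')}\dist(c,w)$. Set $r=e^{-u(c')}(r'+C_0r'^3)$. The first implication is~\eqref{eq:in}. By~\eqref{eq:out}, if $\dist'(c',w)\geq r'$ then $\dist(c,w)\ge r-2C_0e^{-u(c')}r'^3$. This exceeds $r-br^3$ when $b$ is large enough.
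\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sandwich}]
Suppose that all signs are $+1$, and that the red points $x,y$ lie in a free test ball $B(c,r)$. Then $B(c,r+br^3)$ contains no white point. Neither does $B(c,r)$, nor the $g'$-ball from Lemma~\ref{lem:conformal}(1). Both balls contain $x$ and $y$. By Lemma~\ref{lem:ball}, these points are joined by a red path in each Delaunay graph. Hence $\cL^+\subset\cC\cap\cC'$.

Now let all signs be $-1$, and fix a small constant $\gamma_0>0$. By a covering argument, with probability at least $1-C\sqrt\lambda\,e^{-\gamma\sqrt\lambda}$ every point of $M$ is within distance $\gamma_0\sqrt\eps$ of $Z$ in both metrics. Assume this holds.

If the $g$-cells of two red points $x,y$ share a point $c$, then $B(c,\dist(c,Z))$ is a free test ball containing both. If their $g'$-cells share a point $c'$, apply Lemma~\ref{lem:conformal}(2) with $r'=\dist'(c',Z)$. The resulting ball $B(c,r)$ contains $x$ and $y$, and no white point blocks it. It is a test ball provided $\gamma_0$ was chosen small enough. In both cases $x$ and $y$ are linked.
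\end{proof}

\section{Interpolation construction}\label{sec:interpolation}

For $s\in[0,1]$, give each white point the sign $+1$ with probability $s$, independently. Let $h(s,p)$ be the probability of $\cL$. Then
\[
h(0,p)=\PP_p(\cL^-),\qquad h(1,p)=\PP_p(\cL^+),
\]
and it remains to control $\partial_sh$. All estimates below are uniform in $s$.

\subsection{The environment}
We first generate the signed configuration from fair bits.

\begin{definition}[Environment]
The \textbf{environment} consists of three independent Poisson processes:
\begin{enumerate}
\item the \textbf{frozen} white points, with intensity $\nu_W/2$;
\item the \textbf{white candidates}, with intensity $\nu_W$;
\item the \textbf{red candidates}, with intensity $2\nu_R$.
\end{enumerate}
The points of the first two processes carry independent signs, equal to $+1$ with probability $s$. Let $V$ be the set of all candidates, and let $\omega$ be uniform on $\{0,1\}^V$. A red candidate $v$ is \textbf{present} if $\omega_v=1$, a white candidate $v$ is present if $\omega_v=0$, and frozen points are always present.
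\end{definition}

The present points form a signed configuration with the correct law. Given the environment, the indicator of $\cL$ is an increasing function $f(\omega)$. Its influences $\Inf_v$ are functions of the environment.

The purpose of the frozen points is to bound the range of interaction without looking at $\omega$. Call a test ball $B(c,r)$ \textbf{eligible} if $B(c,r/2)$ contains no frozen point. Say that it \textbf{touches} $v\in M$ if $\dist(c,v)\le2r$. By~\eqref{eq:margin}, every free ball is eligible, and a test ball touches every point that lies in it or blocks it.

Let $\cQ$ be a maximal $\eps$-separated subset of $M$. Then $|\cQ|\le C\lambda$, the balls $B(q,\eps)$ with $q\in\cQ$ cover $M$, and the balls $B(q,6\eps)$ have bounded overlap.

\begin{definition}[Local complexity]
For $q\in\cQ$, let $\rho_q$ be the least number in $[1,\infty)$ such that every eligible ball touching a point of $B(q,6\eps)$ has radius at most $\rho_q\eps$. Let $V_q=V\cap B(q,6\eps)$ and $N_q=|V\cap B(q,10\rho_q\eps)|$. The \textbf{complexity} of $q$ is
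\[
Y_q=\max\big\{\rho_q,\ N_q,\ 2^{|V_q|}\big\}.
\]
\end{definition}

Note that $\rho_q\eps\le\sqrt\eps$. The triangle inequality gives the following locality property:
\begin{equation}\label{eq:local}
\begin{gathered}
\text{an eligible ball that touches a point of $B(q,6\eps)$}\\
\text{touches no point outside $B(q,10\rho_q\eps)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:moments}
For every $m\geq 1$ there is a constant $C_m$ such that $\EE Y_q^m\le C_m$ for all $q\in\cQ$.
\end{lemma}

\begin{proof}
Suppose that $\rho_q>t\ge1$. Then for some $j\ge0$ there is an eligible ball with radius in $(2^jt\eps,2^{j+1}t\eps]$ and center $c\in B(q,10\cdot2^jt\eps)$, where $2^jt\eps<\sqrt\eps$. Cover $B(q,10\cdot2^jt\eps)$ by a bounded number of fixed balls of radius $2^{j-2}t\eps$. The one containing $c$ has no frozen point. The frozen points have intensity at least $a\lambda\mu/2$, so
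\[
\PP(\rho_q>t)\le\sum_{j\ge0}Ce^{-\gamma(2^jt)^d}\le Ce^{-\gamma t^d}.
\]
Given the frozen points, $N_q$ is Poisson with mean at most $C\rho_q^d$. Finally, $|V_q|$ is Poisson with bounded mean, so all moments of $2^{|V_q|}$ are bounded.
\end{proof}

Our goal is the following differential inequality.

\begin{proposition}\label{prop:differential}
For all $s\in[0,1]$ and $p\le1-a$,
\[
0\le-\partial_sh\le C\eps^2\;\EE\sum_{q\in\cQ}Y_q^6\sum_{v\in V_q}\Inf_v .
\]
\end{proposition}

\subsection{Defects and bubble wrap}

\begin{definition}[Pivotal defect]
A location $z\in M$ is a \textbf{pivotal defect} of a signed configuration if $\cL$ holds after a white point of sign $-1$ is added at $z$, but fails after a white point of sign $+1$ is added there instead. Let $D_q$ be the $\lambda\mu$-measure of the set of pivotal defects in $B(q,\eps)$.
\end{definition}

Formula~\eqref{eq:russo} shows that $-\partial_sh$ is the expected $\nu_W$-measure of the set of pivotal defects. Hence
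\begin{equation}\label{eq:defects}
0\le-\partial_sh\le\sum_{q\in\cQ}\EE D_q .
\end{equation}
Convexity gives a deterministic bound on $D_q$, with no loss from nearly degenerate configurations.

\begin{lemma}\label{lem:shell}
We have $D_q\le C\eps^2\rho_q^3N_q^2$.
\end{lemma}

\begin{proof}
Let $z\in B(q,\eps)$ be a pivotal defect. Then some pair of red points $x,y$ is linked when $z$ is added with sign $-1$, but not when it is added with sign $+1$. Let $\cB$ be the family of test balls that contain $x$ and $y$ and are free before $z$ is added. This family depends on the pair but not on $z$. We have
\begin{enumerate}
\item $\dist(c,z)\le r+br^3$ for every $B(c,r)\in\cB$, and
\item $\dist(c,z)>r-br^3$ for some $B(c,r)\in\cB$.
\end{enumerate}
By (1), every member of $\cB$ touches $z$, and so has radius at most $\rho_q\eps$. By~\eqref{eq:local}, $x$ and $y$ lie in $B(q,10\rho_q\eps)$. Thus at most $N_q^2$ pairs can arise. Fix one of them, and let
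\[
\Omega=B(q,\eps)\cap\bigcap_{B(c,r)\in\cB}B(c,r+br^3).
\]

All the balls in this intersection lie in $B(q,10\sqrt\eps)$. In normal coordinates at $q$, the Hessian of $w\mapsto\dist(c,w)^2$ equals $2\,\mathrm{Id}$ when $c=w=q$. Since $\lambda$ is large, it is positive definite for all $c,w\in B(q,10\sqrt\eps)$. So $\Omega$ is convex in these coordinates.

By (1), $z\in\Omega$. Take the ball from (2), and prolong the geodesic from $c$ to $z$ by the length $2br^3$. This leads out of $\Omega$. Therefore $z$ is within Euclidean distance $C(\rho_q\eps)^3$ of the complement of $\Omega$.

The points of a convex body within distance $t$ of its complement have volume at most $t$ times its surface area. The surface area of $\Omega$ is at most that of a ball of radius $\eps$. So the locations $z$ that correspond to our pair have $\lambda\mu$-measure at most
\[
C\lambda\,(\rho_q\eps)^3\eps^{d-1}=C\rho_q^3\eps^2. \qedhere
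\]
\end{proof}

Next we wrap the defect. The links that pass near it may be long, but a white ball of radius $6\eps$ cuts all of them. This is why the cost of the recoloring involves only $|V_q|$, and not $N_q$.

\begin{definition}[Wrappable]
The point $q\in\cQ$ is \textbf{wrappable} if every point of $B(q,5\eps)$ is within distance $\eps$ of a white candidate that is not present. Let $\omega^q$ be obtained from $\omega$ by setting all the bits in $V_q$ to $0$.
\end{definition}

\begin{lemma}\label{lem:wrap}
If $q$ is wrappable and $D_q>0$, then $f(\omega)=1$ and $f(\omega^q)=0$.
\end{lemma}

\begin{proof}
Let $z\in B(q,\eps)$ be a pivotal defect for $\omega$. Deleting a white point preserves $\cL$, so $f(\omega)=1$.

We claim that a white point of sign $+1$ at $z$ blocks no test ball $B(c,r)$ that is free in $\omega^q$ and contains a red point $x$ of $\omega^q$. Suppose that it does. By~\eqref{eq:margin}, $\dist(c,z)\le r+\eps$. Since $x\notin B(q,6\eps)$,
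\[
5\eps<\dist(x,z)\le2r+\eps,
\]
and so $r>2\eps$. Let $w$ be the point at distance $\min\{4\eps,\dist(z,c)\}$ from $z$ on a shortest geodesic from $z$ to $c$. Then $w\in B(q,5\eps)$ and $\dist(c,w)\le\max\{0,r-3\eps\}$. There is a white candidate $y$ within distance $\eps$ of $w$. It belongs to $V_q$, so it is present in $\omega^q$. Moreover,
\[
\dist(c,y)\le\max\{\eps,r-2\eps\}\le r-\eps\le r-br^3 .
\]
Thus $y$ blocks $B(c,r)$ whatever its sign. This contradiction proves the claim.

Red points of $\omega^q$ are present in $\omega$, and balls that are free in $\omega^q$ are free in $\omega$. If $f(\omega^q)=1$, the claim therefore shows that $\cL$ still holds after a white point of sign $+1$ is added to $\omega$ at $z$. This is impossible, since $z$ is a pivotal defect.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:differential}]
The white candidates that are not present form a Poisson process of intensity $\nu_W/2\ge a\lambda\mu/2$. It is independent of the present points, and hence of $D_q$. Cover $B(q,5\eps)$ by a bounded number of balls of radius $\eps/2$. If each of them contains a point of this process, then $q$ is wrappable. By the Harris inequality, this has probability at least $\gamma$. Lemmas~\ref{lem:shell} and~\ref{lem:wrap} now give
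\[
\EE D_q\le C\,\EE\big[D_q\one\{q\text{ is wrappable}\}\big]
\le C\eps^2\,\EE\big[Y_q^5\,\one\{f(\omega)\neq f(\omega^q)\}\big].
\]
Condition on the environment and on the bits outside $V_q$. If $f$ is not constant on the remaining subcube, then some configuration of that subcube has a pivotal bit in $V_q$. That configuration has conditional probability $2^{-|V_q|}$. Hence
\[
\PP\big(f(\omega)\ne f(\omega^q)\mid\text{environment}\big)\le2^{|V_q|}\sum_{v\in V_q}\Inf_v\le Y_q\sum_{v\in V_q}\Inf_v .
\]
Substituting these two bounds into~\eqref{eq:defects} completes the proof.
\end{proof}

We can now pay for the defects by increasing $p$.

\begin{proof}[Proof of Theorem~\ref{thm:sprinkle}]
Here constants may also depend on $\eta$. Let $\pi_R(z)$ be the probability that adding a red point at $z$ changes the indicator of $\cL$. Let $\pi_W(z)$ be the same probability for a white point with a random sign. Since $A=M$, formula~\eqref{eq:russo} and the Mecke formula give
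\[
\partial_ph=\lambda\int(\pi_R+\pi_W)\,d\mu,\qquad
\EE\sum_{v\in V}\Inf_v=\lambda\int\big(2p\,\pi_R+(1-p)\pi_W\big)\,d\mu .
\]
So $\EE\sum_v\Inf_v\le2\,\partial_ph$.

Split the sum in Proposition~\ref{prop:differential} according to whether $Y_q\le\lambda^{\eta/7}$. For the first part we use the bounded overlap of the sets $V_q$. For the second we use $\sum_{v\in V_q}\Inf_v\le Y_q$ and Lemma~\ref{lem:moments} with a large $m$. For large $\lambda$, this yields
\begin{align*}
-\partial_sh&\le C\eps^2\lambda^{6\eta/7}\,\partial_ph+C\sum_{q\in\cQ}\EE\big[Y_q^7\one\{Y_q>\lambda^{\eta/7}\}\big]\\
&\le\delta\,\partial_ph+C\lambda^{-1}.
\end{align*}
Integrating along the segment $s\mapsto(s,p+s\delta)$ gives $h(0,p)\le h(1,p+\delta)+C\lambda^{-1}$. The theorem follows from Proposition~\ref{prop:sandwich}.
\end{proof}

\section{Conformal invariance at $d=4$}\label{sec:four}

\subsection{From candidates to switches}
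Proposition~\ref{prop:network} does not apply to $f$ directly, because a link can depend on several bits. We get around this by varying only well separated bits at one time. For $K\ge1$, let $V(K)$ be the union of the sets $V_q$ with $Y_q\le K$.

\begin{lemma}\label{lem:good}
If $1\le K\le\lambda$, then in every environment
\[
\sum_{v\in V(K)}\Inf_v\le CK^{5/2}\sqrt{\frac{\lambda\log\log\lambda}{\log\lambda}}\,.
\]
\end{lemma}

\begin{proof}
Say that two candidates interfere if some eligible ball touches both. By~\eqref{eq:local}, each member of $V(K)$ interferes with at most $K-1$ other candidates. A greedy coloring therefore divides $V(K)$ into at most $K$ classes, with no interference inside a class. Each class has at most $K|\cQ|\le CK\lambda$ members.

Fix a class $U$, and fix the bits outside $U$. We build a switching network with switch set $U$. Its vertices are the red candidates together with two terminals $o_1,o_2$.

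For each eligible ball and each pair of red candidates $x,y$ in it, consider the condition that $x$ and $y$ are present and the ball is free. This condition is increasing in $\omega$. It depends only on the candidates touched by the ball, and at most one of those is in $U$. So it is never true, or always true, or true exactly when $\omega_v=1$ for one $v\in U$. In the second case we put the edge $\{x,y\}$ in $F_0$, and in the third we put it in $F_v$. For a red candidate $x\in S_i$, we treat the edge $\{o_i,x\}$ in the same way, using the condition that $x$ is present.

The terminals are connected exactly when $\cL$ holds. Let $v\in U$, and choose $q$ with $v\in V_q$ and $Y_q\le K$. Apart from at most two terminal edges, $F_v$ consists of pairs of candidates in $B(q,10\rho_q\eps)$, by~\eqref{eq:local}. So the network has width at most $K^2+2$.

Apply Proposition~\ref{prop:network} with $n=\lceil CK\lambda\rceil$, and average over the bits outside $U$. We obtain
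\[
\sum_{v\in U}\Inf_v\le C\sqrt{\frac{K^3\lambda\log\log\lambda}{\log\lambda}}\,.
\]
Summing over the classes proves the lemma.
\end{proof}

\subsection{Invariance of crossings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $K=(\log\lambda)^{1/60}$, and split the sum in Proposition~\ref{prop:differential} according to whether $Y_q\le K$. By bounded overlap and Lemma~\ref{lem:good},
\[
\sum_{q:\,Y_q\le K}Y_q^6\sum_{v\in V_q}\Inf_v\le CK^9\sqrt{\frac{\lambda\log\log\lambda}{\log\lambda}}\le C\sqrt\lambda\,(\log\lambda)^{-1/3},
\]
because $\frac12-\frac9{60}>\frac13$. For the remaining terms we use the Cauchy--Schwarz inequality, bounded overlap, and the first bound in~\eqref{eq:bessel}:
\begin{align*}
\sum_{q:\,Y_q>K}Y_q^6\sum_{v\in V_q}\Inf_v
&\le\Big(\sum_{q:\,Y_q>K}Y_q^{12}|V_q|\Big)^{1/2}\Big(\sum_{q\in\cQ}\sum_{v\in V_q}\Inf_v^2\Big)^{1/2}\\
&\le C\Big(K^{-40}\sum_{q\in\cQ}Y_q^{53}\Big)^{1/2}.
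\end{align*}
By Jensen's inequality and Lemma~\ref{lem:moments}, the mean of the last expression is at most
\[
C\sqrt\lambda\,K^{-20}=C\sqrt\lambda\,(\log\lambda)^{-1/3}.
\]
Hence $-\partial_sh\le C\eps^2\sqrt\lambda\,(\log\lambda)^{-1/3}$ for every $s\in[0,1]$. By Proposition~\ref{prop:sandwich},
\begin{align*}
\PP_p(\cC\,\triangle\,\cC')&\le h(0,p)-h(1,p)+O(\lambda^{-1})\\
&\le C\lambda^{1/2-2/d}(\log\lambda)^{-1/3}.
\end{align*}
Enlarging $C$ covers the bounded range of $\lambda\ge2$ that we excluded.
\end{proof}

\begin{corollary}\label{cor:noncompact}
Let $M$ be any connected Riemannian manifold without boundary, and let $M_0\subset M$ be compact. Then Theorem~\ref{thm:main} holds for all $A\subset M_0$, with a constant that also depends on $M_0$.
\end{corollary}

\begin{proof}
Choose a compact connected smooth domain $M_1$ that contains $M_0$ in its interior. By doubling a slightly larger domain, embed $M_1$ in a closed manifold $\widehat M$. Extend $g$, $u$ and $\mu$ from $M_1$ to $\widehat M$, and couple the colored processes on $M$ and $\widehat M$ so that they agree on $M_1$.

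Fix $\rho>0$ such that $M_0$ has distance more than $10\rho$ from $\partial M_1$ in both metrics. With probability $1-O(e^{-\gamma\lambda})$, the following holds for both metrics: every point within distance $\rho$ of $M_0$ is within distance $\rho/2$ of $Z$. Assume this, and let $x\in Z\cap M_0$.

If a point $c$ is farther than $\rho$ from $x$, then an almost shortest path from $x$ to $c$ contains a point $w$ at distance $\rho$ from $x$. A point of $Z$ within $\rho/2$ of $w$ is closer to $c$ than $x$ is. So the cell of $x$ lies within distance $\rho$ of $x$, and is determined by the points within distance $2\rho$ of $x$. It is therefore the same in $M$ and in $\widehat M$, and so are the events $\cC$ and $\cC'$. Now apply Theorem~\ref{thm:main} to $\widehat M$.
\end{proof}

Propositions~\ref{prop:sandwich} and~\ref{prop:differential} hold in every dimension. To obtain invariance for $d\ge5$ from them, one would need the weighted sum of influences in Proposition~\ref{prop:differential} to be $o(\lambda^{2/d})$. Heuristically, this asks for a critical window much wider than $\eps^2$, as would follow from a correlation length exponent larger than $1/2$. We do not know how to prove such a bound.

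\end{document}
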